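\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The $\partial\bar\partial$-lemma on compact hypercomplex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions in which the $\ddbar$-lemma forces a compact hypercomplex manifold to be hyperk\"ahler. If the lemma holds for every induced complex structure, then the Obata holonomy lies in $SL(n,\HH)$, all holomorphic forms are parallel, and the Albanese map is a flat fibre bundle. In real dimension at most eight the manifold is hyperk\"ahler. In every real dimension $4n\geq 12$ there are examples which do not even carry an HKT metric.
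\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the extent to which Hodge theory alone recognizes hyperk\"ahler manifolds among hypercomplex ones.

Let $(M,I,J,K)$ be a compact connected hypercomplex manifold of real dimension $4n$. Thus $I,J,K$ are integrable complex structures with $IJ=K=-JI$. Every element of the sphere
\[
\mathbb S=\{aI+bJ+cK:\ a^2+b^2+c^2=1\}
\]
is a complex structure, called an \emph{induced} one. By Obata \cite{Ob}, there is a unique torsion-free connection $\nabla$ preserving $I,J,K$. The words \emph{parallel} and \emph{holonomy} always refer to $\nabla$. We call $M$ \emph{hyperk\"ahler} if it has a metric which is K\"ahler for each of $I,J,K$. Equivalently, the holonomy group is relatively compact in $GL(n,\HH)$. In that case, for each $L\in\mathbb S$, the complex manifold $(M,L)$ satisfies the $\ddbar$-lemma:
\begin{equation}\label{eq:ddbar}
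\ker\partial\cap\ker\dbar\cap\operatorname{im}d=\operatorname{im}\ddbar .
\end{equation}

\begin{defn}
$M$ is \emph{$\ddbar$-hypercomplex} if $(M,L)$ satisfies \eqref{eq:ddbar} for every $L\in\mathbb S$.
\end{defn}

\begin{ques}\label{q}
Is every $\ddbar$-hypercomplex manifold hyperk\"ahler?
\end{ques}

Several known results bear on this question.
\begin{enumerate}
\item When $n=1$ the answer is yes. By Boyer \cite{Bo}, $M$ is then a torus, a K3 surface or a Hopf surface, and the last has odd first Betti number.
\item When $(M,I)$ is K\"ahler, Verbitsky \cite{V05} proved that it is holomorphically symplectic and that $M$ carries an HKT metric. The definition of these metrics is recalled in Section \ref{sec:eight}.
\item When $n=2$ and the holonomy lies in $SL(2,\HH)$, Grantcharov--Lejmi--Verbitsky \cite{GLV} proved that an HKT metric exists if and only if $h^{0,1}(M,I)$ is even.
\item The most familiar non-hyperk\"ahler examples violate \eqref{eq:ddbar}. Hopf manifolds have $b_1=1$, and nilmanifolds other than tori are not formal \cite{Ha,DGMS}.
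\end{enumerate}
A related issue was raised recently by Contr\`o \cite{Co}, who derives strong formality from a purity condition and reports no examples of that condition besides hyperk\"ahler manifolds.

For K\"ahler manifolds with $c_1=0$, the structure theory rests on a Ricci-flat metric and on Bochner's principle; see \cite{Be}. Under \eqref{eq:ddbar} no such metric is available. Our first two theorems show that part of the theory survives. The first needs only one induced complex structure.

\begin{thm}\label{thm:SL}
Suppose that $(M,I)$ satisfies the $\ddbar$-lemma. Then every class in $H^1(M,\R)$ contains a parallel form, $b_1(M)$ is divisible by $4$, and the holonomy of $M$ lies in $SL(n,\HH)$. In particular, $(M,L)$ has trivial canonical bundle for every $L\in\mathbb S$.
\end{thm}

\begin{thm}\label{thm:Bochner}
Let $M$ be $\ddbar$-hypercomplex, with $b_1(M)=4b$.
\begin{enumerate}
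\item For every $L\in\mathbb S$, all holomorphic forms and all holomorphic vector fields on $(M,L)$ are parallel.
\item There are a compact hypercomplex manifold $F$, a lattice $\Lambda\subset\HH^b$, and an action $\rho$ of $\Lambda$ on $F$ by hypercomplex automorphisms, such that
\[
M\cong(\HH^b\times F)/\Lambda,\qquad \lambda\cdot(w,x)=(w+\lambda,\rho(\lambda)x).
\]
\end{enumerate}
\end{thm}

The next two theorems answer Question \ref{q} in every dimension.

\begin{thm}\label{thm:eight}
Let $M$ be $\ddbar$-hypercomplex of real dimension $4n$. If $n\leq2$, or if $b_1(M)\geq 4n-4$, then $M$ is hyperk\"ahler.
\end{thm}

\begin{thm}\label{thm:examples}
For every $n\geq3$ there is a $\ddbar$-hypercomplex manifold $M$ of real dimension $4n$, with $b_1(M)=4n-8$, which carries no HKT metric and has no induced complex structure in Fujiki's class $\mathcal C$. In particular, $M$ is not hyperk\"ahler.

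For every $n\geq4$ there is also a $\ddbar$-hypercomplex manifold of real dimension $4n$ on which $c^{2n}=0$ for all $c\in H^2(M,\R)$.
\end{thm}

\begin{rem}
Both bounds in Theorem \ref{thm:eight} are therefore sharp. The second family in Theorem \ref{thm:examples} has no symplectic form, real or holomorphic. Hence the K\"ahler hypothesis in Verbitsky's theorem cannot be replaced by the $\ddbar$-lemma for either of its conclusions.
\end{rem}

A few words on the proofs are in order. In place of a metric we use the compactness of $\mathbb S\cong\PP^1$. The description of $\nabla$ by a pencil of $\dbar$-operators is the twistor correspondence; see \cite{KV}. For Theorem \ref{thm:SL}, the pencil forces the periods of the Albanese fibres to be polynomials, which excludes exponential growth of their volume. For Theorem \ref{thm:Bochner}, holomorphic $p$-forms and $(2n-p)$-forms give two subbundles of trivial bundles over $\PP^1$. Hodge symmetry and Serre duality make them dual to each other, so both are constant. Dimension eight then follows with the help of \cite{GLV} and of the $\partial\partial_J$-lemma of \cite{V02,GLV}.

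The examples are solvmanifolds of the kind introduced by Nakamura \cite{Na}. For a single complex structure, the Dolbeault cohomology of such manifolds and the $\ddbar$-lemma on them were studied by Kasuya \cite{Ka1,Ka2}. Here the lattice has to be chosen to work for the whole sphere $\mathbb S$, and we give a direct computation.

Two questions remain open. Our examples have infinite fundamental group, and we do not know the answer to Question \ref{q} for simply connected manifolds with $n\geq3$. Also, if $n=2$ and the $\ddbar$-lemma is assumed for only one induced structure, our argument yields an HKT metric but not a hyperk\"ahler one.

The paper has two parts. In Part 1, Section \ref{sec:setup} fixes notation, Section \ref{sec:SL} proves Theorem \ref{thm:SL}, Section \ref{sec:Bochner} proves Theorem \ref{thm:Bochner}, and Section \ref{sec:eight} proves Theorem \ref{thm:eight}. In Part 2, Section \ref{sec:Dolbeault} computes the cohomology of the examples, and Section \ref{sec:end} proves Theorem \ref{thm:examples}.

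\part{Structure and rigidity}

\section{Preliminaries}\label{sec:setup}

This section collects the standard facts that we need.

\subsection{The Obata connection}
An element $L\in\mathbb S$ acts on covectors by $(L\alpha)(X)=-\alpha(LX)$, and on forms as an algebra automorphism. Types without a subscript refer to $I$. Note that $J$ interchanges the types $(1,0)$ and $(0,1)$.

Since $\nabla$ is torsion-free and $\nabla L=0$, parallel forms are closed, and the $(0,1)_L$-part of $\nabla$ on $T^{1,0}_L$ and on $\Lambda^{p,0}_L$ is $\dbar_L$. The curvature of $\nabla$ is of type $(1,1)$ for every $L\in\mathbb S$.

The group $GL(n,\HH)$ acts on $\Lambda^{2n,0}_L$ by a positive real character with kernel $SL(n,\HH)$. The square of this character is the action on $\Lambda^{4n}$. So the following are equivalent: the holonomy lies in $SL(n,\HH)$; there is a parallel volume form; there is a nonzero parallel $(2n,0)_L$-form.

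\subsection{The twistor pencil}
The sphere $\mathbb S$ is identified with $\PP^1$ by associating to $[s:t]$ the structure $L$ with
\begin{equation}\label{eq:twistor}
T^{0,1}_L=\{sX+tJX:\ X\in T^{0,1}\},\qquad
\Lambda^{1,0}_L=\{s\alpha+tJ\alpha:\ \alpha\in\Lambda^{1,0}\}.
\end{equation}
The map $\alpha\mapsto s\alpha+tJ\alpha$ extends to a parallel isomorphism of algebras
\[
\Phi_{s,t}:\Lambda^{*,0}\to\Lambda^{*,0}_L .
\]
For a $(p,0)$-form $\sigma$ and $X\in T^{0,1}$, put
\[
(D_0\sigma)(X)=\nabla_X\sigma,\qquad (D_1\sigma)(X)=\nabla_{JX}\sigma .
\]
By \eqref{eq:twistor},
\begin{equation}\label{eq:pencil}
\Phi_{s,t}\sigma\text{ is $L$-holomorphic}\iff (sD_0+tD_1)\sigma=0 .
\end{equation}
The form $\sigma$ is parallel if and only if $D_0\sigma=D_1\sigma=0$.

\subsection{The $\ddbar$-lemma}
By \cite[5.21]{DGMS}, a compact complex manifold satisfies \eqref{eq:ddbar} if and only if the Fr\"olicher spectral sequence degenerates at $E_1$ and the Hodge filtration on each $H^k$ is $k$-opposed to its conjugate. In that case
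\begin{equation}\label{eq:Hodge}
\sum_{p+q=k}h^{p,q}=b_k,\qquad
H^0(\Omega^p)\xrightarrow{\ \sigma\mapsto[\bar\sigma]\ }H^{0,p}_{\dbar}\ \text{ is bijective}.
\end{equation}
Property \eqref{eq:ddbar} is open in smooth families of compact complex manifolds \cite{Wu,AT}.

\section{One-forms and the canonical bundle}\label{sec:SL}

Throughout this section we assume only that $(M,I)$ satisfies the $\ddbar$-lemma. Fix a metric $g$ which is Hermitian for $I,J,K$.

Let $\alpha$ be a closed real $1$-form, so that $S=\nabla\alpha$ is symmetric. Then
\begin{equation}\label{eq:dLa}
d(L\alpha)(X,Y)=S(LX,Y)-S(X,LY).
\end{equation}
This form is of type $(1,1)_L$. It vanishes if and only if $S(LX,LY)=-S(X,Y)$ for all $X,Y$. For a $g$-orthonormal basis $\{v_i\}$,
\begin{equation}\label{eq:trace}
\sum_i d(L\alpha)(v_i,Lv_i)=2\tr_gS .
\end{equation}
The operator $f\mapsto\tr_g\nabla df$ is elliptic and does not involve $L$. By the strong maximum principle, its kernel consists of the constants.

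\begin{lem}\label{lem:H1}
Every class in $H^1(M,\R)$ contains exactly one parallel form.
\end{lem}

\begin{proof}
By openness, $(M,L)$ satisfies \eqref{eq:ddbar} for all $L$ in a neighborhood $U$ of $I$ in $\mathbb S$. Let $\alpha_0$ represent the class. For $L\in U$, the exact $(1,1)_L$-form $d(L\alpha_0)$ equals $d(Ldf_L)$ for a real function $f_L$. Put $\alpha_L=\alpha_0-df_L$. Then $d(L\alpha_L)=0$, so $\tr_g\nabla\alpha_L=0$ by \eqref{eq:trace}. The maximum principle shows that $\alpha=\alpha_L$ is independent of $L\in U$.

The expression $d(L\alpha)$ is linear in $L$ and vanishes on $U$. Hence it vanishes for $I$, $J$ and $K$. With $S=\nabla\alpha$,
\[
-S(X,Y)=S(KX,KY)=-S(JX,JY)=S(X,Y),
\]
so $S=0$. Finally, a parallel exact form vanishes at a critical point of its primitive, and therefore everywhere.
\end{proof}

\begin{lem}\label{lem:flat}
There is a volume form $\mu$ on $M$ such that $\nabla\mu=\eta\otimes\mu$ with $\eta$ parallel.
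\end{lem}

\begin{proof}
For any volume form $\mu$, define $\eta$ by $\nabla\mu=\eta\otimes\mu$. Then $d\eta$ is the curvature of $\Lambda^{4n}$, so it is of type $(1,1)$ for both $I$ and $J$. By the $\ddbar$-lemma, $d\eta=d(Idf)$ for a real function $f$. Since
\[
d\eta(Jv_i,IJv_i)=-d\eta(Jv_i,JIv_i)=-d\eta(v_i,Iv_i),
\]
we have $\sum_i d\eta(v_i,Iv_i)=0$. By \eqref{eq:trace}, $f$ is constant, and $\eta$ is closed. Replacing $\mu$ by $e^h\mu$ replaces $\eta$ by $\eta+dh$. Now apply Lemma \ref{lem:H1}.
\end{proof}

Let $\mathcal H$ be the space of parallel real $1$-forms, and let $W=\mathcal H^*$. As $\mathcal H$ is stable under $I,J,K$, we have $W\cong\HH^b$ and $b_1(M)=4b$. The image $\Lambda$ of $H_1(M,\Z)$ in $W$ is a lattice.

Let $\hat M\to M$ be the connected covering with group $\Lambda$. Integration of the forms in $\mathcal H$ gives a proper $\Lambda$-equivariant map
\[
p:\hat M\to W .
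\]
Its differential is $\HH$-linear. It is also surjective, because a nonzero parallel form has no zeros. So $p$ is a smoothly trivial fibre bundle. Its fibres $F_w$ are compact hypercomplex manifolds of real dimension $4r$, where $r=n-b$. The vertical bundle $N=\ker dp$ is preserved by $\nabla$.

We need one elementary fact about the pencil on $W$.

\begin{lem}\label{lem:poly}
Let $c_0,\dots,c_d$ be smooth maps from $W$ to a finite-dimensional complex vector space. Suppose that for each $\zeta\in\C$ the map $\sum_k\zeta^kc_k$ is holomorphic for the structure $[1:\zeta]$. Then each $c_k$ is a polynomial of degree at most $d$.
\end{lem}

\begin{proof}
Put $c_{-1}=c_{d+1}=0$. By \eqref{eq:twistor}, for every constant vector field $X$ of type $(0,1)$,
\[
Xc_k=-(JX)c_{k-1},\qquad 0\leq k\leq d+1 .
\]
Constant vector fields commute. Iterating downwards, we see that $c_k$ is annihilated by any $k+1$ derivatives of type $(0,1)$. Iterating upwards, it is annihilated by any $d-k+1$ derivatives of type $(1,0)$. Hence all its derivatives of order $d+1$ vanish.
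\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SL}]
It remains to show that the form $\eta$ of Lemma \ref{lem:flat} is zero. On $\hat M$ we have $\eta=d(\ell\circ p)$ for a linear function $\ell$ on $W$. The volume form $\hat\mu=e^{-\ell\circ p}\mu$ is parallel. Dividing it by a constant volume form on $W$, we get a parallel section $\nu$ of $\Lambda^{4r}N^*$. The function $V(w)=\int_{F_w}\nu$ has no zeros. Since $\mu$ is $\Lambda$-invariant,
\begin{equation}\label{eq:V}
V(w+\lambda)=e^{-\ell(\lambda)}V(w),\qquad\lambda\in\Lambda .
\end{equation}

We claim that $V$ is a polynomial. The existence of $\nu$ shows that the holonomy of $N$ lies in $SL(r,\HH)$. So $\Lambda^{2r,0}N^*$ has a parallel section $\Theta$, which we scale so that $\Theta\wedge\bar\Theta=\pm\nu$. For $\zeta\in\C$, let $\Theta_\zeta=\Phi_{1,\zeta}\Theta$. This is a polynomial in $\zeta$ of degree at most $2r$.

For the structure $[1:\zeta]$, the map $p$ is a holomorphic submersion and $\Theta_\zeta$ is a holomorphic section of its relative canonical bundle. Its restriction to a fibre is holomorphic of top degree, hence closed. Using a smooth trivialization of $p$, define
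\[
c(w,\zeta)=[\Theta_\zeta|_{F_w}]\in H^{2r}(F_0,\C).
\]
This class is holomorphic in $w$ for the structure $[1:\zeta]$. Indeed, extend $\Theta_\zeta$ to a smooth form $\tilde\Theta$ of type $(2r,0)$ on $\hat M$, and lift a $(0,1)$-vector $X$ on $W$ to a $(0,1)$-field $\tilde X$. Then
\[
Xc=[\iota_{\tilde X}d\tilde\Theta|_{F_w}]=[\iota_{\tilde X}\dbar\tilde\Theta|_{F_w}]=0 .
\]
By Lemma \ref{lem:poly}, $c(w,0)$ is a polynomial in $w$. Therefore so is
\[
V(w)=\pm\langle c(w,0)\cup\overline{c(w,0)},[F_0]\rangle .
\]

Comparing the terms of highest degree in \eqref{eq:V} gives $\ell(\lambda)=0$ for all $\lambda\in\Lambda$. Thus $\eta=0$, and $\mu$ is parallel.
\end{proof}

\section{A Bochner principle}\label{sec:Bochner}

From now until the end of Part 1, $M$ is $\ddbar$-hypercomplex. By Theorem \ref{thm:SL}, we may fix a nonzero parallel $(2n,0)$-form $\Theta$ on $M$.

Let $E^p$ be the Hilbert space of $(p,0)$-forms with one derivative in $L^2$. For $\zeta=[s:t]\in\PP^1$, define
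\[
\mathcal K^p_\zeta=\ker(sD_0+tD_1)\subset E^p .
\]
By \eqref{eq:pencil}, $\Phi_{s,t}$ identifies this space with the holomorphic $p$-forms of the corresponding induced structure.

\begin{lem}\label{lem:bundle}
The spaces $\mathcal K^p_\zeta$ form a holomorphic subbundle $\mathcal K^p$, of finite rank, of the trivial bundle $\PP^1\times E^p$.
\end{lem}

\begin{proof}
The Hodge numbers are upper semicontinuous on $\PP^1$, and their sums in \eqref{eq:Hodge} are constant. So each of them is constant. In particular, $\dim\mathcal K^p_\zeta$ does not depend on $\zeta$.

Work near a point $\zeta_0$ of the chart $s=1$, and write $D_\zeta=D_0+\zeta D_1$. The other chart is treated in the same way. The operator $D_\zeta$ is $\dbar$ on $(p,0)$-forms up to bundle isomorphisms. Its symbol is therefore injective, and its range in $L^2$ is closed.

Let $C$ be the orthogonal complement of $\mathcal K^p_{\zeta_0}$ in $E^p$, and let $R:L^2\to C$ be a bounded left inverse of $D_{\zeta_0}|_C$. For $\zeta$ near $\zeta_0$, the operator $RD_\zeta|_C$ is invertible. Hence $\ker RD_\zeta$ is the graph of
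\[
\mathcal K^p_{\zeta_0}\to C,\qquad\sigma\mapsto-(RD_\zeta|_C)^{-1}RD_\zeta\sigma ,
\]
which depends holomorphically on $\zeta$. This graph contains $\mathcal K^p_\zeta$ and has the same dimension, so the two coincide.
\end{proof}

\begin{lem}\label{lem:dual}
Let $\sigma\in\mathcal K^p_\zeta$ and $\tau\in\mathcal K^{2n-p}_\zeta$. Then $\sigma\wedge\tau=B(\sigma,\tau)\Theta$ for a constant $B(\sigma,\tau)$. The pairing $B$ defines a holomorphic isomorphism $\mathcal K^{2n-p}\cong(\mathcal K^p)^*$.
\end{lem}

\begin{proof}
Write $\Phi=\Phi_{s,t}$, and let $L$ be the corresponding structure. The form $\Phi\Theta$ is $L$-holomorphic and has no zeros. So the holomorphic form $\Phi\sigma\wedge\Phi\tau=\Phi(\sigma\wedge\tau)$ is a constant multiple of it.

By Serre duality, the pairing
\[
H^{0,p}_{\dbar}(M,L)\times H^{0,2n-p}_{\dbar}(M,L)\to\C,\qquad(\beta,\gamma)\mapsto\int_M\beta\wedge\gamma\wedge\Phi\Theta ,
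\]
is perfect. By \eqref{eq:Hodge}, we may represent the two classes uniquely as $\beta=\overline{\Phi\sigma}$ and $\gamma=\overline{\Phi\tau}$. The integral is then $\overline{B(\sigma,\tau)}\int_M\overline{\Phi\Theta}\wedge\Phi\Theta$. Thus $B$ is perfect for every $\zeta$.

Finally, $B$ is the restriction of the continuous bilinear form
\[
(\sigma,\tau)\mapsto\frac{\int_M\sigma\wedge\tau\wedge\bar\Theta}{\int_M\Theta\wedge\bar\Theta}
\]
on $E^p\times E^{2n-p}$, which does not depend on $\zeta$. Hence it is holomorphic on $\mathcal K^p\otimes\mathcal K^{2n-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bochner}]
(1) By Lemma \ref{lem:bundle}, the bundle $(\mathcal K^p)^*$ is generated by global sections, namely the continuous linear forms on $E^p$. The same holds for $(\mathcal K^{2n-p})^*$, which is $\mathcal K^p$ by Lemma \ref{lem:dual}. A vector bundle on $\PP^1$ is a sum of line bundles. If it and its dual are both globally generated, all the degrees are zero. So $\mathcal K^p$ is trivial.

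Every element of $\mathcal K^p_\zeta$ therefore extends to a global section. Such a section is a holomorphic map $\PP^1\to E^p$, and is constant. Its value is annihilated by both $D_0$ and $D_1$, so it is parallel. Since $\Phi_{s,t}$ is parallel, all holomorphic forms on $(M,L)$ are parallel. Contraction with $\Phi_{s,t}\Theta$ identifies holomorphic vector fields with holomorphic $(2n-1)$-forms, which gives the statement for vector fields.

(2) We have $\alpha\wedge\iota_v\Theta=\alpha(v)\Theta$. So Lemma \ref{lem:dual} with $p=1$ says that evaluation is a perfect pairing between holomorphic $1$-forms and holomorphic vector fields on $(M,I)$. Let $\mathcal V$ be the space of parallel real vector fields. By (1), taking real parts shows that the $\HH$-linear map $\mathcal V\to\mathcal H^*=W$ is an isomorphism.

Since $\nabla$ is torsion-free, the fields in $\mathcal V$ commute and their flows preserve $I,J,K$. They are complete because $M$ is compact. Lifting them to $\hat M$, we obtain an action of $W$ by hypercomplex automorphisms with $p(w\cdot x)=w+p(x)$. The map
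\[
W\times F_0\to\hat M,\qquad(w,x)\mapsto w\cdot x ,
\]
is then an isomorphism of hypercomplex manifolds. The deck transformations commute with the action of $W$. Hence they have the form $(w,x)\mapsto(w+\lambda,\rho(\lambda)x)$, where $\rho(\lambda)$ is a hypercomplex automorphism of $F=F_0$.
\end{proof}

\section{HKT metrics and dimension eight}\label{sec:eight}

We now prove Theorem \ref{thm:eight}. We first recall the formalism of HKT metrics; see \cite{GP,V02}.

On $(p,0)$-forms, let $\partial_J=J^{-1}\dbar J$ and $\sigma^*=J\bar\sigma$. If $\{e_i\}$ is a frame of $T^{1,0}$ with dual frame $\{\alpha^i\}$, then
\[
\partial=\sum_i\alpha^i\wedge\nabla_{e_i},\qquad\partial_J=\sum_i\alpha^i\wedge\nabla_{Je_i}.
\]
These operators anticommute and have square zero. Moreover,
\begin{equation}\label{eq:star}
(\partial\sigma)^*=-\partial_J\sigma^*,\qquad(\partial_J\sigma)^*=\partial\sigma^* .
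\end{equation}
A form of even degree is \emph{real} if $\sigma^*=\sigma$. A real $(2,0)$-form $\Omega$ is \emph{positive} if $\Omega(Y,J\bar Y)>0$ for all nonzero $Y\in T^{1,0}$. Positive forms correspond to the metrics which are Hermitian for $I,J,K$. The metric is \emph{HKT} if $\partial\Omega=0$, and it is hyperk\"ahler if $\nabla\Omega=0$. For a real function $f$, the form $\partial\partial_Jf$ is real and
\begin{equation}\label{eq:Hess}
\partial\partial_Jf(Y,J\bar Y)=-\nabla df(Y,\bar Y)-\nabla df(JY,J\bar Y).
\end{equation}

The next lemma is the degree two case of the known $\partial\partial_J$-lemma \cite{V02,GLV}. We include its short proof.

\begin{lem}\label{lem:ddJ}
Suppose that $n\geq2$ and that $M$ has an HKT form $\Omega$. If a $(2,0)$-form $\tau$ is $\partial$-exact and $\partial_J$-closed, then $\tau=\partial\partial_Jf$ for a complex function $f$.
\end{lem}

\begin{proof}
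Normalize $\Theta$ so that $\Omega^n/\Theta>0$. By Stokes' theorem, $\int_M\psi\wedge\bar\Theta=0$ for every $\partial$-exact $(2n,0)$-form $\psi$. By \eqref{eq:Hess}, the operator
\[
f\mapsto\partial\partial_Jf\wedge\Omega^{n-1}/\Theta
\]
is a real elliptic operator of second order without a term of order zero. It has index zero and its kernel consists of the constants. So its image is exactly the space of functions of mean zero with respect to $\Theta\wedge\bar\Theta$. We may therefore choose $f$ such that $\tau'=\tau-\partial\partial_Jf$ satisfies $\tau'\wedge\Omega^{n-1}=0$.

The form $\tau'$ is $\partial$-exact and $\partial_J$-closed. By \eqref{eq:star}, $\tau'^*$ is $\partial$-closed. Write $\tau'=a+\sqrt{-1}\,a'$ with $a,a'$ real. Then
\begin{equation}\label{eq:HR}
0=\int_M\tau'\wedge\tau'^*\wedge\Omega^{n-2}\wedge\bar\Theta=\int_M(a^2+a'^2)\wedge\Omega^{n-2}\wedge\bar\Theta .
\end{equation}
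At a point, diagonalize $a$ with respect to $\Omega$, with eigenvalues $a_1,\dots,a_n$. Their sum is zero, so
\[
a^2\wedge\Omega^{n-2}=-\frac{\sum_ja_j^2}{n(n-1)}\,\Omega^n .
\]
The same applies to $a'$. Now \eqref{eq:HR} gives $\tau'=0$.
\end{proof}

\begin{prop}\label{prop:HKT}
If a $\ddbar$-hypercomplex manifold with $n\geq2$ carries an HKT metric, then it is hyperk\"ahler.
\end{prop}

\begin{proof}
Let $\Omega$ be an HKT form. By \eqref{eq:star}, $\partial_J\Omega=0$. Applying \eqref{eq:Hodge} to the class of $\bar\Omega$, we find a holomorphic $2$-form $\sigma$ such that $\Omega-\sigma$ is $\partial$-exact. By Theorem \ref{thm:Bochner}, $\sigma$ is parallel, and in particular $\partial_J\sigma=0$. Lemma \ref{lem:ddJ} gives $\sigma=\Omega+\partial\partial_Jf$. Hence the real form
\[
\Omega'=\tfrac12(\sigma+\sigma^*)=\Omega+\partial\partial_J\re f
\]
is parallel. By \eqref{eq:Hess}, it is positive at a maximum point of $\re f$. Being parallel, it is positive everywhere, and it defines a hyperk\"ahler metric.
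\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
Suppose first that $b_1(M)\geq4n-4$, which includes the case $n=1$. By the proof of Theorem \ref{thm:Bochner}(2), $TM$ is the direct sum of a bundle spanned by parallel fields and a parallel subbundle of quaternionic rank at most one. By Theorem \ref{thm:SL}, the holonomy is conjugate to a subgroup of $SL(1,\HH)=Sp(1)$. This group is compact, so $M$ is hyperk\"ahler.

Now let $n=2$. We use the following theorem of \cite{GLV}: a compact hypercomplex manifold of real dimension $8$ with holonomy in $SL(2,\HH)$ carries an HKT metric if and only if $h^{0,1}(M,I)$ is even. By Theorem \ref{thm:SL}, the holonomy condition holds and $h^{0,1}=b_1/2$ is even. So $M$ has an HKT metric, and Proposition \ref{prop:HKT} applies.
\end{proof}

\part{Examples}

Theorem \ref{thm:Bochner} suggests looking for counterexamples among suspensions of hypercomplex automorphisms which preserve no metric. In this part we carry this out with a torus as the fibre.

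\section{Cohomology of suspensions}\label{sec:Dolbeault}

Let $m=n-1$. Let $A\in SL(m,\Z)$ be diagonalizable over $\R$, with positive eigenvalues $e^{\lambda_1},\dots,e^{\lambda_m}$. It acts on
\[
V=\R^m\otimes_\R\HH\qquad\text{and on}\qquad T=V/(\Z^m\otimes\Z^4),
\]
and it commutes with left multiplication by quaternions. Fix $\epsilon>0$ with
\begin{equation}\label{eq:eps}
4\epsilon\sum_j|\lambda_j|<2\pi ,
\end{equation}
and let $\Lambda=\Z\oplus\epsilon(\Z i\oplus\Z j\oplus\Z k)\subset\HH$. Define
\[
M_A=(\HH\times T)/\Lambda,\qquad\lambda\cdot(q,v)=(q+\lambda,A^{\re\lambda}v).
\]
Left multiplication makes $M_A$ a compact hypercomplex manifold of real dimension $4n$. Its Obata connection is flat, and its holonomy group is generated by $1\oplus A$. The complex parallel forms are
\[
\mathcal P=\Lambda^*\HH^*_\C\otimes(\Lambda^*V^*_\C)^A .
\]
This algebra consists of closed forms. It is stable under conjugation and is bigraded for every $L\in\mathbb S$.

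\begin{prop}\label{prop:Dolb}
For every $L\in\mathbb S$, the natural map $\mathcal P^{p,q}_L\to H^{p,q}_{\dbar}(M_A,L)$ is an isomorphism.
\end{prop}

\begin{proof}
We regard forms on $M_A$ as $\Lambda$-invariant forms on $\HH\times T$, where $\dbar=\dbar_\HH+\dbar_T$. Write $t=\re q$. Averaging over the translations of $T$ commutes with $\Lambda$ and with $\dbar$. It splits the Dolbeault complex into the forms of mean zero and the translation-invariant forms.

\emph{Step 1: forms of mean zero.} Let $g_0$ be the standard metric on $V$. Give $\{q\}\times T$ the flat metric $g_t(v,v)=g_0(A^{-t}v,A^{-t}v)$. These metrics are K\"ahler for $L$, and $\Lambda$ acts by isometries between the fibres. Harmonic forms on a flat torus are translation-invariant. So on forms of mean zero, fibrewise Hodge theory gives an operator $h=\dbar_T^*G_t$ with
\[
\dbar_Th+h\dbar_T=1 .
\]
Here $G_t$ is the Green operator of $g_t$. The operator $h$ preserves smoothness and commutes with $\Lambda$. We have
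\[
\dbar h+h\dbar=1+Q,\qquad Q=\dbar_\HH h+h\dbar_\HH .
\]
Since $Q$ raises the antiholomorphic degree along $\HH$ by one, $Q^3=0$. Thus $1+Q$ is an invertible chain map which is homotopic to zero. This part of the complex is therefore acyclic.

\emph{Step 2: translation-invariant forms.} Decompose $\Lambda^*V^*_\C$ into eigenspaces of $A$. They are bigraded for $L$, and their eigenvalues $e^\mu$ satisfy $|\mu|\leq4\sum_j|\lambda_j|$. For an eigenvector $\nu$ with eigenvalue $e^\mu$, a form $\beta(q)\wedge\nu$ is $\Lambda$-invariant if and only if $e^{\mu t}\beta$ is $\Lambda$-periodic. In that case $\beta$ has a Fourier expansion
\[
\beta=\sum_{\kappa\in\Lambda^*}e^{\xi(q)}\beta_\kappa,\qquad\xi=-\mu\,dt+2\pi\sqrt{-1}\,\kappa ,
\]
with constant forms $\beta_\kappa$. On each term, $\dbar$ acts as exterior multiplication by $\xi^{0,1}_L$.

Suppose that $\xi^{0,1}_L=0$. Then $\xi$ is of type $(1,0)_L$, hence isotropic for the complexified Euclidean metric of $\HH$. This means
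\[
\mu^2=4\pi^2|\kappa|^2,\qquad\mu\langle dt,\kappa\rangle=0 .
\]
If $\mu\neq0$, then $\kappa$ is a nonzero element of $\Lambda^*$ orthogonal to $dt$. So $|\kappa|\geq1/\epsilon$ and $|\mu|\geq2\pi/\epsilon$, contrary to \eqref{eq:eps}. Therefore $\mu=0$ and $\kappa=0$. These terms are exactly the elements of $\mathcal P$, on which $\dbar$ vanishes.

On every other term, exterior multiplication by $\xi^{0,1}_L$ is exact, with a contracting homotopy of norm $1/|\xi^{0,1}_L|$. Since $|\xi^{0,1}_L|\to\infty$ as $|\kappa|\to\infty$, these homotopies preserve rapidly decreasing Fourier series. The proposition follows.
\end{proof}

\begin{cor}\label{cor:ddbar}
$M_A$ is $\ddbar$-hypercomplex, and $H^*(M_A,\C)\cong\mathcal P$ as algebras.
\end{cor}

\begin{proof}
Fix $L\in\mathbb S$. By Proposition \ref{prop:Dolb}, the inclusion of $\mathcal P$, with zero differentials, in the double complex of $(M_A,L)$ is an isomorphism on the $E_1$-page. So the Fr\"olicher spectral sequence degenerates at $E_1$, and
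\[
H^k(M_A,\C)=\mathcal P^k,\qquad F^pH^k=\bigoplus_{p'\geq p}\mathcal P_L^{p',k-p'} .
\]
Conjugation interchanges $\mathcal P^{p,q}_L$ and $\mathcal P^{q,p}_L$. Hence this filtration is $k$-opposed to its conjugate, and the criterion of \cite{DGMS} gives \eqref{eq:ddbar}.
\end{proof}

\section{Completing the construction}\label{sec:end}

It remains to choose the matrix $A$.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
For $n\geq3$, take
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}\oplus\mathrm{Id}_{n-3}.
\]
By Corollary \ref{cor:ddbar}, $M_A$ is $\ddbar$-hypercomplex and
\[
b_1(M_A)=4+4(n-3)=4n-8 .
\]
The holonomy has the eigenvalue $(3+\sqrt5)/2$, so it is not relatively compact, and $M_A$ is not hyperk\"ahler. By Proposition \ref{prop:HKT}, it has no HKT metric.

The group $\pi_1(M_A)=\Z^{4m}\rtimes\Z^4$ is polycyclic. It is not virtually nilpotent, because $A$ has an eigenvalue off the unit circle. By Arapura--Nori \cite{AN}, a polycyclic fundamental group of a compact K\"ahler manifold is virtually nilpotent. A manifold in the class $\mathcal C$ has the same fundamental group as a compact K\"ahler manifold bimeromorphic to it. So no complex structure on $M_A$ lies in $\mathcal C$.

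For $n\geq4$, let $A_0\in SL(3,\Z)$ be the companion matrix of
\[
x^3-6x^2+5x-1,
\]
and take $A=A_0\oplus\mathrm{Id}_{n-4}$. The polynomial has one root in each of the intervals $(0,\frac12)$, $(\frac12,1)$ and $(1,6)$. No root equals $1$. Since the product of the three roots is $1$, no product of two of them, equal or distinct, is $1$ either.

It follows that an $A$-invariant $2$-form contains no covector from the summand $\R^3\otimes\HH$ on which $A_0$ acts. Thus every element of $\mathcal P^2$ is degenerate. By Corollary \ref{cor:ddbar}, $M_A$ is $\ddbar$-hypercomplex and $c^{2n}=0$ for all $c\in H^2(M_A,\R)$.
\end{proof}

\end{document}
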